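# A short proof of the Casson–Gordon handle bound, in sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aceto, Golla and Lecuona proved that if a nontrivial character $\varphi$ of a 3-manifold $Y$ extends over a rational homology ball $W$ bounded by $Y$, then every handle decomposition of $W$ has at least $|\sigma(Y,\varphi)|-1$ handles of odd index. We give a two-step proof by counting 2-handles. It uses no Euler characteristic and computes no twisted homology group. It needs weaker hypotheses and gives the better bound $|\sigma(Y,\varphi)|$, which is sharp.

## 1. Known results and what is new

Manifolds are smooth, compact and oriented. We write $n_k$ for the number of $k$-handles in a given handle decomposition, and $\sigma(Y,\varphi)$ for the Casson–Gordon signature invariant, recalled in Section 2. The main theorem of [AGL] is the following.

**Theorem A** (Aceto–Golla–Lecuona [AGL, Theorems 1.2 and 2.1]). *Let $Y$ bound a rational homology 4-ball $W$, and let $\varphi\colon H_1(Y)\to\mathbb C^*$ be a nontrivial character that factors through $H_1(W)$. Then every handle decomposition of $W$ satisfies*
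$$n_1+n_3\ \ge\ |\sigma(Y,\varphi)|-1 .$$

Their proof adapts an argument of Casson and Gordon [CG]. It estimates the second twisted Betti number of $W$ through the twisted Euler characteristic and the other twisted Betti numbers. It is already short, and I know of no simpler proof or sharper version of the inequality in the literature. Later work such as [HKP, ADHLP] obtains different bounds on fusion numbers and handle numbers from Floer theory.

We prove the following stronger statement by a simpler argument.

**Theorem 1.** *Let $W$ be a connected 4-manifold with boundary $Y$ and $H_2(W;\mathbb Q)=0$. Let $\varphi\colon H_1(Y)\to\mathbb C^*$ be the restriction of a character $\psi\colon H_1(W)\to\mathbb C^*$ with finite image. Then every handle decomposition of $W$ satisfies*
$$|\sigma(Y,\varphi)|\ \le\ n_2\ \le\ n_1+n_3 .$$

A rational homology ball has $H_2(W;\mathbb Q)=0$, and all its characters have finite image because $H_1(W)$ is finite. So Theorem 1 implies Theorem A, without the $-1$ and without assuming that $\varphi$ is nontrivial. Any number of 0-handles and 4-handles is allowed.

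The proof is in Section 3, and Section 4 compares it with the original. Section 5, which is not needed for the proof, shows that the new bound is attained for every positive value of $n_1+n_3$.

## 2. The definition

Let $X$ be a 4-manifold and let $\psi\colon H_1(X)\to\mathbb C^*$ be a character with finite image $G$. Let $\widetilde X\to X$ be the associated $G$-cover, and let $G$ act on $\mathbb C$ by multiplication. The twisted homology $H_*(X;\mathbb C_\psi)$ is the homology of the complex
$$C_*(X;\mathbb C_\psi)=C_*(\widetilde X)\otimes_{\mathbb Z[G]}\mathbb C .$$
The space $H_2(X;\mathbb C_\psi)$ carries a Hermitian intersection form, whose signature is denoted $\sigma^\psi(X)$. If the boundary of $(X,\psi)$ consists of $r\ge1$ copies of $(Y,\varphi)$, then by definition
$$\sigma(Y,\varphi)=\frac1r\bigl(\sigma^\psi(X)-\sigma(X)\bigr),\tag{1}$$
where $\sigma(X)$ is the ordinary signature. This number does not depend on the choice of $(X,\psi)$; see [CG] or [APS, Theorem 2.4].

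In [AGL] the twisted group is written $H_2(\widetilde X;\mathbb Q)\otimes_{\mathbb Z[G]}\mathbb Q(\zeta)$, where $\zeta$ generates $G$. Since $\mathbb Q[G]$ is semisimple, our group is the complexification of theirs, and the signature is the same.

Given a handle decomposition, we use its chain complex, which has one $k$-cell for each $k$-handle. Thus $C_k(X;\mathbb Q)=\mathbb Q^{n_k}$. Choosing one lift of each handle gives $C_k(\widetilde X)=\mathbb Z[G]^{n_k}$, and so $C_k(X;\mathbb C_\psi)=\mathbb C^{n_k}$.

## 3. Proof of Theorem 1

Since $H_2(W;\mathbb Q)=0$, we have $\sigma(W)=0$. By (1), $\sigma(Y,\varphi)$ is therefore the signature of a Hermitian form on $H_2(W;\mathbb C_\psi)$. This space is a subquotient of $C_2(W;\mathbb C_\psi)=\mathbb C^{n_2}$, so $|\sigma(Y,\varphi)|\le n_2$.

The hypothesis $H_2(W;\mathbb Q)=0$ also says that the ordinary chain complex
$$\mathbb Q^{n_3}\xrightarrow{\ \partial_3\ }\mathbb Q^{n_2}\xrightarrow{\ \partial_2\ }\mathbb Q^{n_1}$$
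is exact in the middle. Hence $n_2=\operatorname{rank}\partial_2+\operatorname{rank}\partial_3\le n_1+n_3$. $\qquad\blacksquare$

## 4. Comparison and credit

Write $b_k^\psi=\dim H_k(W;\mathbb C_\psi)$. Both proofs start from $|\sigma(Y,\varphi)|\le b_2^\psi$, which is immediate from the definition. The proof in [AGL] continues with
$$b_2^\psi=1+b_1^\psi+b_3^\psi\le 1+n_1+n_3 .$$
This uses five facts:

1. The alternating sum of the twisted Betti numbers equals $\chi(W)$.
2. $\chi(W)=1$.
3. $b_0^\psi=0$, because $\psi$ is nontrivial.
4. $b_4^\psi=0$, which is used tacitly.
5. $b_k^\psi\le n_k$ for $k=1$ and $k=3$.

Our proof applies the inequality in fact 5 once, with $k=2$. It replaces facts 1–4 by one application of rank–nullity to ordinary rational chains. The point is that $n_2$, unlike $b_2^\psi$, does not depend on the character, so it can be estimated with trivial coefficients. Only homology in degree two appears, which is why the hypotheses can be weakened.

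The $-1$ could also be removed in the original argument, at the cost of a further step showing $b_1^\psi\le n_1-1$. Here it never arises.

Both of our steps are elementary, and neither is new in isolation. Bounding a signature by the number of 2-handles is standard; Cha [Cha] uses it for $L^2$-signatures to bound Cheeger–Gromov invariants. The relation $n_2=n_1+n_3$, for a rational homology ball with one 0-handle and no 4-handles, is used for another purpose in the proof of [AGL, Proposition 2.7]. What is new is the observation that these two counts alone prove Theorem A, and in sharp form.

Corollaries 2.2 and 2.3 of [AGL] are direct applications of Theorem A, so the $-1$ can be deleted from them as well. The second of these is their lower bound on the fusion number of a ribbon knot.

## 5. Sharpness

**Proposition 2.** *For every $n\ge1$ there are a connected sum of lens spaces $Y$ and a character $\varphi$ with $\sigma(Y,\varphi)=n$ such that:*

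*(a) $Y$ bounds a rational homology ball with $n_1=n_2=n$ and $n_3=0$;*

*(b) $\varphi$ extends over every rational homology ball bounded by $Y$.*

*Hence both inequalities of Theorem 1 can be equalities, and the least number of odd-index handles among all rational homology balls bounded by $Y$ is exactly $n$.*

We use two standard facts.

- **(F1)** For each $p\ge2$ there is a rational homology ball $B_p$ built from one handle of each index $0,1,2$. It has $\pi_1(B_p)=\mathbb Z/p$, and its boundary is a lens space with first homology $\mathbb Z/p^2$ [GS, Section 8.5].
- **(F2)** If $V$ is a rational homology 4-ball, then the kernel of $H_1(\partial V)\to H_1(V)$ has order $\sqrt{|H_1(\partial V)|}$ [CG, Lemma 3].

*Proof.* By (F1), $B_p$ is homotopy equivalent to a circle with a 2-cell attached by a map of degree $p$. Let $\psi_p$ send the class of the circle to $\zeta=e^{2\pi i/p}$. The twisted differential $\partial_2$ is multiplication by $1+\zeta+\dots+\zeta^{p-1}=0$, so $H_2(B_p;\mathbb C_{\psi_p})\cong\mathbb C$.

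By Poincaré–Lefschetz duality, the radical of the intersection form on this line is the image of $H_2(\partial B_p;\mathbb C_{\psi_p})$. That group is a summand of the second complex homology of a finite cover of a lens space, so it is zero. Thus $\sigma^{\psi_p}(B_p)=\pm1$. Orient $B_p$ so that the sign is positive.

Choose distinct primes $p_1,\dots,p_n$ and form the boundary connected sum
$$W=B_{p_1}\natural\cdots\natural B_{p_n},\qquad Y=\partial W .$$
This ball has the handle numbers in (a). Let $\psi$ be the character of $H_1(W)$ that restricts to $\psi_{p_i}$ on the $i$th summand, and let $\varphi$ be its restriction to $Y$. The space $H_2(W;\mathbb C_\psi)=\mathbb C^n$ is the direct sum of the $n$ positive lines above. These lines are orthogonal, since they are represented by cycles in disjoint parts of $W$. Hence $\sigma(Y,\varphi)=n$.

For (b), put $m=p_1\cdots p_n$. Then $H_1(Y)\cong\mathbb Z/m^2$ and $\varphi^m=1$. Let $V$ be any rational homology ball bounded by $Y$. By (F2), the kernel of $H_1(Y)\to H_1(V)$ is the unique subgroup of order $m$, namely $mH_1(Y)$. The character $\varphi$ is trivial on this subgroup, so it descends to the image of $H_1(Y)$ in $H_1(V)$. It then extends to all of $H_1(V)$, because $\mathbb C^*$ is divisible.

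The last assertion follows from (a), (b) and Theorem 1. $\qquad\blacksquare$
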